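\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}

\title{\Large {\bf On the walk-off of optical solitons in randomly birefringent fibers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation of two orthogonally polarized solitons by random birefringence is studied. The group velocity birefringence is a white noise of large strength $\sigma$, and the cross-phase modulation has any fixed positive value. We prove that over all distances $o(\sigma^{4})$ the field consists of two solitons and a remainder of order $\sigma^{-2/3}$, and we find the limiting law of the delay between the modes. The square-root law of polarization mode dispersion holds only up to a crossover length proportional to $\sigma^{10/3}$. Beyond this length the delay grows linearly, because the repeated encounters of the solitons leave them with a relative velocity. For solitons launched with equal velocities, the rescaled final velocity has the probability density $|v|\Ai(|v|)/(2|\Ai'(0)|)$, where $\Ai$ is the Airy function.
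\end{abstract}

\section{Introduction}
Solitons are attractive for optical communication because they keep their shape in a dispersive fiber. A fiber carries two polarization modes, however, and their group velocities differ by an amount that fluctuates along the fiber. The modes therefore drift apart and the pulse broadens. This is known as Polarization Mode Dispersion (PMD). For linear pulses the delay between the modes performs a random walk, so that it grows as the square root of the distance \cite{Poole,Gisin}. It is natural to ask whether solitons obey the same law.

The envelopes $u_{1}$ and $u_{2}$ of the two modes satisfy the birefringence equations:
\begin{equation}
\begin{array}{l}
\displaystyle
i u_{1x} + i \delta u_{1t} + \tfrac{1}{2} u_{1tt} = -(|u_{1}|^2 +\gamma |u_{2}|^2) u_{1}, \\[1mm]
\displaystyle
i u_{2x} - i \delta u_{2t} + \tfrac{1}{2} u_{2tt} = -(|u_{2}|^2 +\gamma |u_{1}|^2) u_{2}.
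\end{array}
\label{bir}
\end{equation}
Here $x$ is the distance, $t$ is the retarded time and $2\delta$ is the mismatch of the group velocities. The cross-phase modulation coefficient $\gamma$ equals $\frac{2}{3}$ in a linearly birefringent fiber. The value $\gamma=1$ gives the integrable Manakov equations.

For constant $\delta$, the simulations in Ref.~\cite{Menyuk} show that the nonlinearity can bind the two modes together. Dorren and van den Heuvel \cite{DH} constructed a formal exponential series that consists of two solitons with unequal velocities plus interaction terms. They argued that the nonlinearity affects the shape of the pulses but not their velocity, and they concluded that for random $\delta$ the square-root law carries over to solitons. The existence of solutions that approach two solitons as $x\to\infty$ was later proved for constant $\delta$, in Ref.~\cite{IL} for large relative velocities and in Ref.~\cite{DLW} for all nonzero ones. These solutions are constructed where the solitons are already far apart. For random $\delta$ with zero mean the situation is different, since the solitons pass through each other again and again.

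Solitons in randomly birefringent fibers have been studied by approximate and numerical methods, for instance in Refs.~\cite{UK,WMC,CLV}. For fibers with randomly rotating axes, Ref.~\cite{dBG} derives a limiting stochastic partial differential equation, but it does not follow solitons over long distances. Rigorous reduced dynamics are available for a single soliton in a random potential \cite{AS} and for a stochastically forced Korteweg--de Vries soliton \cite{WH,HZ}. We know of no earlier proof of a law for the walk-off of solitons in Eq.~(\ref{bir}) with random $\delta$.

In this paper such a law is proved for a white-noise birefringence of large strength $\sigma$. The picture of Ref.~\cite{DH}, two solitons plus a small correction, is established for all $t$ and over distances that contain very many encounters. The conclusion about the velocities turns out to fail. The square-root law ends at a length $x_{c}\propto\sigma^{10/3}\gamma^{-4/3}$, after which the delay grows linearly at a random rate with an explicit distribution.

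Several known ideas are used. The identity for the functional $I$ below is an interaction Morawetz identity of the kind found in Refs.~\cite{PV,CGT}. The use of correctors, and the appearance of a Brownian motion indexed by local time, go back to Ref.~\cite{PSV}. The limit process is a relative of Brownian motion with inert drift \cite{Knight,White}, where the drift is a deterministic function of the local time; Ref.~\cite{White} contains the escape probability for that case. The link between the Airy function and the area under the modulus of a Brownian path is due to Kac \cite{Kac}. The main new ingredient is a modified energy that controls the full equations (\ref{bir}) through all the encounters.

In Sect.~2 we derive three exact identities, identify the relevant scales and state the result. Its meaning and its limitations are discussed in Sect.~3. The proof is completed in Appendices A, B and C.

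\section{Two-soliton solutions of the random birefringence equations}
Let $\gamma>0$, let $W$ be a standard Brownian motion, and put:
\begin{equation}
\delta=\frac{\sigma}{2}\frac{dW}{dx}, \qquad Z(x)=2\int_{0}^{x}\delta\,dx=\sigma W(x).
\end{equation}
Thus $Z$ is the delay that linear pulses would acquire. The substitution $u_{1}(x,t)=q_{1}(x,t-Z/2)$, $u_{2}(x,t)=q_{2}(x,t+Z/2)$ turns Eq.~(\ref{bir}) into:
\begin{equation}
\begin{array}{l}
i q_{1x}+\tfrac{1}{2}q_{1tt}=-\big(|q_{1}|^{2}+\gamma|q_{2}(x,t+Z)|^{2}\big)q_{1},\\[1mm]
i q_{2x}+\tfrac{1}{2}q_{2tt}=-\big(|q_{2}|^{2}+\gamma|q_{1}(x,t-Z)|^{2}\big)q_{2}.
\end{array}
\label{qeq}
\end{equation}
This system makes sense for every continuous path $Z$, and it gives the usual (Stratonovich) meaning of Eq.~(\ref{bir}). Translations preserve all Lebesgue and Sobolev norms, so the standard Cauchy theory \cite{Tsutsumi,Cazenave} applies unchanged. A Schwartz input gives a unique global solution. This solution is $C^{1}$ in $x$ with values in the Schwartz space, and it depends only on the past of $W$.

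The masses $\int|u_{j}|^{2}dt$ are conserved. We write them as $2b_{j}$, which is the mass of the soliton:
\begin{equation}
Q_{j}(t)=b_{j}\sech(b_{j}t).
\end{equation}
We shall use the intensities, the currents and the cumulative intensities:
\begin{equation}
\rho_{j}=|u_{j}|^{2},\qquad g_{j}=\im(\bar{u}_{j}u_{jt}),\qquad
\Phi_{j}(t)=\frac{1}{2}\int\sgn(t-s)\rho_{j}(s)\,ds .
\end{equation}
Note that $\Phi_{jt}=\rho_{j}$ and $|\Phi_{j}|\le b_{j}$. Integrals without a differential are over all $t$. The differential group delay $D$ and the relative velocity $V$ are:
\begin{equation}
D=\int t\left(\frac{\rho_{1}}{2b_{1}}-\frac{\rho_{2}}{2b_{2}}\right),\qquad
V=\int\left(\frac{g_{1}}{2b_{1}}-\frac{g_{2}}{2b_{2}}\right).
\end{equation}
They satisfy $dD=V dx+\sigma\,dW$. Any departure from linear PMD is therefore contained in $V$.

Consider a functional $F$ of the field that is invariant under a common translation of both modes. It can be expressed in terms of $q_{1}$, $q_{2}$ and $Z$. Let a dot denote its $x$-derivative at fixed $Z$, and a prime its $Z$-derivative. The prime acts as $-\partial_{t}$ on the first mode or, equivalently, as $+\partial_{t}$ on the second. For the smooth functionals below, It\^{o}'s formula reads:
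\begin{equation}
dF=\left(\dot{F}+\tfrac{1}{2}\sigma^{2}F''\right)dx+\sigma F'\,dW.
\label{ito}
\end{equation}
The dot is computed from the following balance laws, in which $k=3-j$:
\begin{equation}
\begin{split}
&\dot{\rho}_{j}=-g_{jt},\qquad \dot{\Phi}_{j}=-g_{j},\qquad \dot{E}(u_{j})=\gamma\int g_{j}\rho_{kt},\\
&\dot{g}_{j}=-\left(|u_{jt}|^{2}-\tfrac{1}{4}\rho_{jtt}-\tfrac{1}{2}\rho_{j}^{2}\right)_{t}+\gamma\rho_{j}\rho_{kt}.
\end{split}
\label{balance}
\end{equation}
Here $E(u)=\frac{1}{2}\int(|u_{t}|^{2}-|u|^{4})$ is the energy of a single mode.

We apply Eq.~(\ref{ito}) to four functionals:
\begin{equation}
\begin{array}{ll}
\displaystyle \psi=\frac{1}{2}\iint|t-s|\rho_{1}(t)\rho_{2}(s)\,dt\,ds, \qquad &
\displaystyle \phi=\int\rho_{1}\Phi_{2},\\[3mm]
\displaystyle I=\int(g_{1}\Phi_{2}+g_{2}\Phi_{1}), &
\displaystyle R=\int(\rho_{1}\Phi_{2}^{2}+\rho_{2}\Phi_{1}^{2}).
\end{array}
\end{equation}
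Their derivatives involve the product $f=u_{1}\bar{u}_{2}$. We put:
\begin{equation}
\begin{split}
&U=\int|f|^{2},\qquad J=\int\im(\bar{f}f_{t}),\qquad \Gamma=\int|f_{t}|^{2},\\
&\Theta=\int|f|^{2}(\rho_{1}+\rho_{2}),\qquad
\Pi=\int(\rho_{1}\rho_{2t}\Phi_{2}+\rho_{2}\rho_{1t}\Phi_{1}).
\end{split}
\end{equation}
The quantity $U$ measures the overlap of the modes. Pointwise we have:
\begin{equation}
\begin{split}
\im(\bar{f}f_{t})&=g_{1}\rho_{2}-\rho_{1}g_{2},\\
|f_{t}|^{2}&=|u_{1t}|^{2}\rho_{2}+\rho_{1}|u_{2t}|^{2}+\tfrac{1}{2}\rho_{1t}\rho_{2t}-2g_{1}g_{2}.
\end{split}
\end{equation}
With $\mu=2b_{1}b_{2}/(b_{1}+b_{2})$, Eq.~(\ref{balance}) and integration by parts now give:
\begin{equation}
\begin{array}{lll}
\dot{\psi}=I, & \psi'=\phi, & \psi''=U,\\[1.5mm]
\dot{\phi}=J, & \phi'=U, & \gamma\phi''=\mu\dot{V},\\[1.5mm]
\dot{I}=\Gamma-\tfrac{1}{2}\Theta+\gamma\Pi, & I'=J, & \gamma I''=\dot{E}(u_{1})+\dot{E}(u_{2}),\\[1.5mm]
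\dot{R}=2\int(\Phi_{2}-\Phi_{1})\im(\bar{f}f_{t}), & R'=2\int(\Phi_{2}-\Phi_{1})|f|^{2}, & R''=2\Theta+2\Pi.
\end{array}
\label{table}
\end{equation}
The first row yields an identity for the accumulated overlap $\Lambda(x)=\int_{0}^{x}U dx$:
\begin{equation}
\tfrac{1}{2}\sigma^{2}\Lambda(x)=\psi(x)-\psi(0)-\int_{0}^{x}I\,dx-\sigma\int_{0}^{x}\phi\,dW.
\label{overlap}
\end{equation}
The second row yields an identity for the relative velocity. With $\kappa=2\gamma/\sigma^{2}$ it reads:
\begin{equation}
V(x)=V(0)-\frac{\kappa\sigma}{\mu}\int_{0}^{x}U\,dW
+\frac{\kappa}{\mu}\left[\phi(x)-\phi(0)-\int_{0}^{x}J\,dx\right].
\label{velocity}
\end{equation}

The last two rows control the shape of the pulses. We let each mode change the phase of the other:
\begin{equation}
\hat{u}_{j}=u_{j}\exp\left(-i\kappa\int_{0}^{t}\Phi_{k}\,ds\right),\qquad
\hat{g}_{j}=\im(\bar{\hat{u}}_{j}\hat{u}_{jt})=g_{j}-\kappa\Phi_{k}\rho_{j}.
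\end{equation}
The modified energy is defined by:
\begin{equation}
\cE=\sum_{j}\left[E(\hat{u}_{j})-E(Q_{j})\right]
=\sum_{j}\left[E(u_{j})-E(Q_{j})\right]-\kappa I+\tfrac{1}{2}\kappa^{2}R .
\label{defE}
\end{equation}
It is nonnegative, because a soliton minimizes $E$ at fixed mass. Since $\frac{1}{2}\kappa\sigma^{2}=\gamma$, two cancellations occur when Eq.~(\ref{ito}) is applied to $\cE$. The term with $I''$ removes the derivative of the energies, and the term with $R''$ removes $\Pi$. What remains is:
\begin{equation}
\begin{split}
d\cE={}&\kappa\left[-\Gamma+(\gamma+\tfrac{1}{2})\Theta+\kappa\int(\Phi_{2}-\Phi_{1})\im(\bar{f}f_{t})\right]dx\\
&-\kappa\sigma\left[\int(\hat{g}_{1}\rho_{2}-\rho_{1}\hat{g}_{2})\right]dW.
\end{split}
\label{energy}
\end{equation}
The term $-\Gamma$ has the sign of a friction and absorbs all derivatives in the drift. Hence the modified energy can grow on average only in proportion to the overlap.

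The scales of the problem are set by the stochastic integral in Eq.~(\ref{velocity}). Two solitons at a separation $r$ have the overlap:
\begin{equation}
\cU(r)=\int Q_{1}(t-r)^{2}Q_{2}(t)^{2}dt .
\end{equation}
We define a velocity $p$, a crossover length $x_{c}$ and a delay $\ell$ by:
\begin{equation}
p=\left(\frac{2\gamma^{2}}{\mu^{2}\sigma^{2}}\int\cU(r)^{2}dr\right)^{1/3},\qquad
x_{c}=\frac{\sigma^{2}}{p^{2}},\qquad \ell=\sigma\sqrt{x_{c}}=p\,x_{c}.
\label{scales}
\end{equation}
We keep $\gamma$, $b_{1}$ and $b_{2}$ fixed and let $\sigma\to\infty$. The input may be any deterministic family of Schwartz functions such that, for some constants $K$ and $v_{0}$:
\begin{equation}
\int\rho_{j}=2b_{j},\quad \|u_{j}-Q_{j}\|_{H^{1}}\le Kp,\quad \int|t|\rho_{j}\le K,\quad
\frac{V}{p}\to v_{0}\qquad\text{at }x=0 .
\label{input}
\end{equation}
The pure solitons $u_{j}(0,t)=Q_{j}(t)$ give $v_{0}=0$. A mean birefringence $\delta_{0}=v_{0}p/2$ is also covered, since a change of phase converts it into the input $Q_{1}e^{i\delta_{0}t}$, $Q_{2}e^{-i\delta_{0}t}$.

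The limit is a pair of continuous processes $Y(\tau)$, $v(\tau)$ with $Y(0)=0$ and $v(0)=v_{0}$. We require that $v$ is a local martingale and that:
\begin{equation}
dY=v\,d\tau+dB,\qquad \langle v\rangle=2L,\qquad \langle v,B\rangle=0 .
\label{limit}
\end{equation}
Here $B$ is a Brownian motion, the brackets denote quadratic (co)variations, and $L=|Y|-\int\sgn(Y)\,dY$ is the local time of $Y$ at zero. In words, the velocity performs a random walk whose clock runs only while the solitons coincide. It is shown in Appendix B that such a pair exists and is unique in law. It is also shown there that $v(\tau)$ and $Y(\tau)/\tau$ tend to a common limit $v_{\infty}$, almost surely and in mean square, with:
\begin{equation}
\PP(v_{\infty}\in dv)=|v|\,G(v)\,dv,\qquad -\frac{d^{2}G}{dv^{2}}+|v|G=\delta_{v_{0}},\qquad G(\pm\infty)=0,
\label{law}
\end{equation}
where $\delta_{v_{0}}$ is the point mass at $v_{0}$. For $v_{0}=0$ this becomes:
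\begin{equation}
\PP(v_{\infty}\in dv)=\frac{|v|\Ai(|v|)}{2|\Ai'(0)|}\,dv,\qquad
\EE\,v_{\infty}^{2}=\frac{2}{3|\Ai'(0)|}\approx 2.576 .
\label{airy}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\em Let $\gamma,b_{1},b_{2}>0$, assume Eq.~(\ref{input}), and let $x_{\sigma}$ be any lengths with $x_{\sigma}/\sigma^{4}\to0$ as $\sigma\to\infty$. There are centers $\xi_{1}(x)$, $\xi_{2}(x)$ with the following properties.

(i) For every $\eta>0$ there is a constant $C_{\eta}$ such that, for all large $\sigma$ and with probability at least $1-\eta$, we have for all $0\le x\le x_{\sigma}$:
\begin{equation}
u_{j}(x,t)=e^{i\alpha_{j}(x)}\,b_{j}\sech\big(b_{j}[t-\xi_{j}(x)]\big)+w_{j}(x,t),
\qquad \|w_{j}(x)\|_{H^{1}}\le C_{\eta}\,p,
\label{final}
\end{equation}
with real phases $\alpha_{j}$.

(ii) The pair $\big(D(\tau x_{c})/\ell,\;V(\tau x_{c})/p\big)$ converges in law to $(Y(\tau),v(\tau))$, in the topology of locally uniform convergence in $\tau$. At each fixed $\tau$ all its moments converge. The convergence in law also holds with $\xi_{1}-\xi_{2}$ in place of $D$.

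(iii) If moreover $x_{\sigma}/x_{c}\to\infty$, then:
\begin{equation}
\left(\frac{D(x_{\sigma})}{p\,x_{\sigma}},\;\frac{\xi_{1}(x_{\sigma})-\xi_{2}(x_{\sigma})}{p\,x_{\sigma}},\;\frac{V(x_{\sigma})}{p}\right)
\longrightarrow(v_{\infty},v_{\infty},v_{\infty})\quad\text{in law}.
\end{equation}}

Since $x_{c}$ is of order $\sigma^{10/3}$, the range of lengths in part (iii) is not empty. The bounds behind Eq.~(\ref{final}) are derived in Appendix A, and part (ii) is proved in Appendix B. Parts (i) and (iii) are completed in Appendix C.

For equal amplitudes $b_{1}=b_{2}=b$ the constants are elementary. The Fourier transform of $Q_{j}^{2}$ at frequency $\omega$ is $2by/\sinh y$ with $y=\pi\omega/2b$, and $\sinh^{-4}y=\frac{8}{3}\sum_{n\ge1}(n^{3}-n)e^{-2ny}$. Parseval's identity therefore gives:
\begin{equation}
\int\cU^{2}dr=\frac{32b^{5}}{\pi^{2}}\int_{0}^{\infty}\frac{y^{4}dy}{\sinh^{4}y}=\frac{32}{45}(15-\pi^{2})b^{5}.
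\end{equation}
It follows that:
\begin{equation}
p=\left[\frac{64}{45}(15-\pi^{2})\right]^{1/3}b\left(\frac{\gamma}{\sigma}\right)^{2/3}\approx1.94\,b\left(\frac{\gamma}{\sigma}\right)^{2/3},
\qquad x_{c}\approx\frac{0.266\,\sigma^{10/3}}{b^{2}\gamma^{4/3}} .
\end{equation}
By part (ii), $\EE D(\tau x_{c})^{2}/\ell^{2}$ tends to $\EE Y(\tau)^{2}$. This function is asymptotic to $\tau$ for small $\tau$ and to $\tau^{2}\EE v_{\infty}^{2}$ for large $\tau$. For two pure solitons the root mean square delay thus obeys:
\begin{equation}
\sqrt{\EE D(x)^{2}}\simeq
\begin{cases}
\sigma\sqrt{x}, & x\ll x_{c},\\[1mm]
3.11\,b\,(\gamma/\sigma)^{2/3}\,x, & x\gg x_{c}.
\end{cases}
\label{rms}
\end{equation}
In Eq.~(\ref{rms}) the limit $\sigma\to\infty$ is taken first, at fixed $x/x_{c}$.

\section{Discussion}
We have shown that strong random birefringence splits a two-mode soliton pulse into two nearly perfect solitons which walk away from each other. The variance of the total intensity profile is at least $b_{1}b_{2}D^{2}/(b_{1}+b_{2})^{2}$. Beyond the crossover length, the width of the pulse therefore grows at least in proportion to the distance. Integrability plays no role in the proof, and the value $\gamma=\frac{2}{3}$ is on the same footing as the Manakov value.

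Two causes of pulse decay were distinguished in Ref.~\cite{DH}: the unequal linear velocities, and the blurring of the pulses by their interaction. The theorem determines their relative importance in the present regime. The first dominates for $x\ll x_{c}$, where the square-root law proposed in Ref.~\cite{DH} is correct. The blurring stays small, by Eq.~(\ref{final}). The interaction has a further effect, however, which is a random change of the velocities, and this effect dominates for $x\gg x_{c}$. Since $v_{\infty}\neq0$ with probability one, the binding of the modes seen in Ref.~\cite{Menyuk} for constant $\delta$ does not occur here.

The exponents can be understood from a rough argument, which is not part of the proof. Over a distance $x$ the solitons overlap for a total length of order $\sqrt{x}/\sigma$. By Eq.~(\ref{velocity}) they then acquire a velocity with $V^{2}\sim\gamma^{2}\sqrt{x}/\sigma^{3}$. The encounters stop when the drift $Vx$ overtakes the random walk $\sigma\sqrt{x}$, and this happens at $x\sim\sigma^{10/3}\gamma^{-4/3}$. The density (\ref{airy}) vanishes at $v=0$ because a slow pair keeps meeting, and so keeps changing its velocity.

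The result has some limitations. It is asymptotic in $\sigma$ and covers distances $o(\sigma^{4})$, so it makes no statement about $x\to\infty$ at fixed $\sigma$. For the emitted radiation we have obtained only an upper bound. Finally, as in Eq.~(\ref{bir}), the birefringence axes are fixed. Weak noise, a finite correlation length and randomly rotating axes are not treated.

\section*{Appendix A}
\subsection*{Bounds on the energy, the overlap and the remainder}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
Throughout the appendices $\sigma$ is large. The constants $C$ depend only on $\gamma$, $b_{j}$, $K$ and the order $m\ge2$ of the moment norm $\|X\|_{m}=(\EE|X|^{m})^{1/m}$. A star denotes the supremum of the modulus over $[0,x]$. Note that $\kappa\asymp p^{3}$, $\kappa\sigma\asymp p^{3/2}$ and $\sigma^{2}/\ell=p$. We put:
\begin{equation}
\Delta=(\cE+\kappa^{2})^{1/2},\qquad A(x)=\int_{0}^{x}\Gamma\,dx .
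\end{equation}
We use the variational stability of the soliton in the following form \cite{CL,Weinstein}. If $u\in H^{1}$ has mass $2b_{j}$, then $E(u)\ge E(Q_{j})$. If in addition the difference is small enough, then:
\begin{equation}
\min_{\alpha,a}\|u-e^{i\alpha}Q_{j}(\cdot-a)\|_{H^{1}}^{2}\le C\left[E(u)-E(Q_{j})\right].
\label{coercive}
\end{equation}

{\em Step 1: the energy inequality.} Where $\rho_{j}>0$ we have $|\hat{u}_{jt}|^{2}=(|u_{j}|_{t})^{2}+\hat{g}_{j}^{2}/\rho_{j}$. Since $E(|u_{j}|)\ge E(Q_{j})$, it follows that $\sum_{j}\int\hat{g}_{j}^{2}/\rho_{j}\le2\cE$. The Cauchy--Schwarz inequality then gives:
\begin{equation}
\int|g_{j}|+|V|+|I|\le C\Delta,\qquad
\left[\int(\hat{g}_{1}\rho_{2}-\rho_{1}\hat{g}_{2})\right]^{2}\le2\cE\Theta .
\label{currents}
\end{equation}
Furthermore $\sup_{t}|f|^{2}\le\sqrt{U\Gamma}$, so that $\Theta\le C\sqrt{U\Gamma}$. Also $\int|\bar{f}f_{t}|\le\sqrt{U\Gamma}$. Inserting these bounds in Eq.~(\ref{energy}), we obtain:
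\begin{equation}
d\cE+\tfrac{1}{2}\kappa\Gamma dx\le C\kappa U dx+dM,\qquad
d\langle M\rangle\le C\kappa\,\cE\sqrt{U\Gamma}\,dx,
\label{ineq}
\end{equation}
where $M$ is the stochastic integral in Eq.~(\ref{energy}). Initially $\cE(0)\le Cp^{2}$. This follows from Eqs.~(\ref{defE}) and (\ref{input}), because $Q_{j}$ is a critical point of $E(u)+\frac{1}{2}b_{j}^{2}\int|u|^{2}$.

{\em Step 2: moments.} Put $X=\cE^{*}+\kappa A$. We stop all processes when $X+\Lambda$ reaches a large level, so that the norms below are finite. The bounds do not depend on this level, and it is removed at the end by monotone convergence. Eq.~(\ref{ineq}) gives:
\begin{equation}
X\le3\left[\cE(0)+C\kappa\Lambda+M^{*}\right],\qquad
\langle M\rangle^{1/2}\le CX^{3/4}(\kappa\Lambda)^{1/4}.
\end{equation}
By the inequalities of Burkholder--Davis--Gundy (BDG) and Young:
\begin{equation}
\|X\|_{m}\le C\left(p^{2}+\kappa\|\Lambda\|_{m}\right).
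\label{Xbound}
\end{equation}
Next we estimate $\Lambda$ from Eq.~(\ref{overlap}). In terms of the $q_{j}$ we have $\psi=\frac{1}{2}\iint|t-s+Z|\,|q_{1}(t)|^{2}|q_{2}(s)|^{2}dt\,ds$. Replacing $Z$ by zero changes this by at most $C|Z|$. The resulting expression has an $x$-derivative bounded by $C\sum_{j}\int|g_{j}|$. Hence $|\psi(x)-\psi(0)|\le C(\sigma|W(x)|+x\Delta^{*})$. Since $|\phi|\le C$, we find for $x=\tau x_{c}$:
\begin{equation}
\|\Lambda\|_{m}\le C\left(\frac{\sqrt{x}}{\sigma}+\frac{x\|\Delta^{*}\|_{m}}{\sigma^{2}}\right)
=\frac{C}{p}\left(\sqrt{\tau}+\tau\frac{\|\Delta^{*}\|_{m}}{p}\right).
\end{equation}
Together with Eq.~(\ref{Xbound}), this shows that $\lambda=p\|\Lambda\|_{m}$ satisfies $\lambda\le C(\sqrt{\tau}+\tau\sqrt{1+\lambda})$. Thus $\lambda\le C(1+\tau^{2})$, and for every $\tau\ge0$:
\begin{equation}
\|\Delta^{*}(\tau x_{c})\|_{m}\le Cp\,(1+\tau),\qquad
\|\Lambda(\tau x_{c})\|_{m}+\|A(\tau x_{c})\|_{m}\le\frac{C(1+\tau^{2})}{p}.
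\label{moments}
\end{equation}

{\em Step 3: the centers.} We define $\xi_{j}(x)$ as the unique zero of the strictly decreasing function:
\begin{equation}
\chi_{j}(\xi)=p^{-1/2}\int\tanh\big(\sqrt{p}\,[t-\xi]\big)\rho_{j}(t)\,dt .
\end{equation}
Let $\theta_{0}$ be the first $x$ at which $\Delta=p^{3/4}$. By Eq.~(\ref{moments}), $\PP(\theta_{0}\le Tx_{c})\to0$ for each fixed $T$. In the rest of this step we take $x\le\theta_{0}$.

Eqs.~(\ref{defE}) and (\ref{currents}) give $\sum_{j}[E(u_{j})-E(Q_{j})]\le C\Delta^{2}$. By Eq.~(\ref{coercive}), $u_{j}$ is therefore within $C\Delta$ in $H^{1}$ of a soliton centered at some point $a_{j}$. Since $Q_{j}$ is even, $|\chi_{j}(a_{j})|\le C(\Delta+\Delta^{2}/\sqrt{p})\le C\Delta$. Also $d\chi_{j}/d\xi\le-b_{j}$ for $|\xi-a_{j}|\le1$. Hence $|\xi_{j}-a_{j}|\le C\Delta$, and we may center the soliton at $\xi_{j}$:
\begin{equation}
u_{j}=e^{i\alpha_{j}}Q_{j}(t-\xi_{j})+w_{j},\qquad \|w_{j}\|_{H^{1}}\le C\Delta .
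\label{decomp}
\end{equation}
With $Q_{j}$ evaluated at $t-\xi_{j}$, this implies:
\begin{equation}
\begin{split}
&\rho_{j}\le2Q_{j}^{2}+2|w_{j}|^{2},\qquad
|g_{j}|\le CQ_{j}(|w_{j}|+|w_{jt}|)+|w_{j}||w_{jt}|,\\
&|U-\cU(\xi_{1}-\xi_{2})|\le C\Delta .
\end{split}
\label{pointwise}
\end{equation}
By the implicit function theorem, $\xi_{1}-Z/2$ and $\xi_{2}+Z/2$ are $C^{1}$ functions of $x$. Their derivatives are $\int\omega_{j}g_{j}/\int\omega_{j}\rho_{j}$, where $\omega_{j}=\sech^{2}(\sqrt{p}\,[t-\xi_{j}])$. As $0\le1-\omega_{j}\le\min\{1,p(t-\xi_{j})^{2}\}$, Eq.~(\ref{pointwise}) gives:
\begin{equation}
\int(1-\omega_{j})|g_{j}|\le C(p\Delta+\Delta^{2}),\qquad \int(1-\omega_{j})\rho_{j}\le C(p+\Delta^{2}).
\end{equation}
Each derivative therefore differs from $\int g_{j}/2b_{j}$ by at most $Cp^{3/2}$. The separation $r=\xi_{1}-\xi_{2}$ thus obeys:
\begin{equation}
dr=(V+e)\,dx+\sigma\,dW,\qquad |e|\le Cp^{3/2},\qquad |r(0)|\le Cp .
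\label{separation}
\end{equation}
For $x>\theta_{0}$ we define $r$ by this equation with $e=0$. Comparison with $dD=Vdx+\sigma dW$ shows that for all $x$:
\begin{equation}
|D(x)-r(x)|\le C(1+p^{3/2}x).
\label{Dr}
\end{equation}

\section*{Appendix B}
\subsection*{The limit process and the law of its final velocity}
\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
We use standard facts on continuous martingales, which can be found in Ref.~\cite{RY}. One of them is Knight's theorem: two continuous local martingales with zero covariation are, on an extended probability space, two independent Brownian motions evaluated at the respective quadratic variations. We write:
\begin{equation}
Y_{\sigma}(\tau)=\frac{r(\tau x_{c})}{\ell},\qquad v_{\sigma}(\tau)=\frac{V(\tau x_{c})}{p},\qquad
B_{\sigma}(\tau)=\frac{W(\tau x_{c})}{\sqrt{x_{c}}}.
\end{equation}
In Steps 1 and 2 we take $\tau\le T$, and the constants may depend on $T$. By Eq.~(\ref{separation}):
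\begin{equation}
dY_{\sigma}=\tilde{v}_{\sigma}\,d\tau+dB_{\sigma},\qquad |\tilde{v}_{\sigma}-v_{\sigma}|\le Cp^{1/2},\qquad Y_{\sigma}(0)\to0 .
\label{Yeq}
\end{equation}
By Eqs.~(\ref{currents}) and (\ref{moments}), all moments of $\sup_{\tau\le T}|\tilde{v}_{\sigma}|$ are bounded.

{\em Step 1: reduction of Eq.~(\ref{velocity}).} The square bracket in Eq.~(\ref{velocity}) is at most $C+\sqrt{\Lambda A}$. By Eq.~(\ref{moments}), it contributes $O(\kappa/p)=O(p^{2})$ to $V$.

Next take a function of $r$ whose second derivative is $\cU$. Its first derivative is bounded. It\^{o}'s formula and Eq.~(\ref{separation}) give:
\begin{equation}
\EE\int_{0}^{Tx_{c}}\cU(r)\,dx\le\frac{C(\sigma\sqrt{x_{c}}+p\,x_{c})}{\sigma^{2}}\le\frac{C}{p}.
\label{Uocc}
\end{equation}
Up to $\theta_{0}$ we have $[U-\cU(r)]^{2}\le Cp^{3/4}[U+\cU(r)]$, by Eq.~(\ref{pointwise}). We may therefore replace $U$ by $\cU(r)$ in the stochastic integral. By Doob's inequality the error up to $\theta_{0}$ is $O(\kappa\sigma p^{-1/8})=O(p^{11/8})$ in mean square norm.

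Both errors are $o(p)$. The definition (\ref{scales}) is such that $(\kappa\ell/\mu p)^{2}=2\ell/\int\cU^{2}dr$. Hence, uniformly for $\tau\le T$ in probability:
\begin{equation}
v_{\sigma}=v_{0}-\sqrt{2}\,N_{\sigma}+o(1),\qquad
N_{\sigma}=\int_{0}^{\tau}k(Y_{\sigma})\,dB_{\sigma},\qquad
k(y)=\frac{\sqrt{\ell}\;\cU(\ell y)}{(\int\cU^{2}dr)^{1/2}}.
\label{reduced}
\end{equation}
By Eq.~(\ref{Uocc}), the nonnegative covariation $\langle N_{\sigma},B_{\sigma}\rangle=\int k(Y_{\sigma})d\tau$ has expectation at most $C\ell^{-1/2}$. This tends to zero.

{\em Step 2: passage to the limit.} The function $k^{2}$ is a probability density of width $1/\ell$. Let $h$ be its convolution with $|y|$. Then $h_{yy}=2k^{2}$, $|h_{y}|\le1$ and $|h(y)-|y||\le C/\ell$. Moreover $h_{y}\to\sgn y$, uniformly outside every neighborhood of zero. It\^{o}'s formula gives:
\begin{equation}
\langle N_{\sigma}\rangle(\tau)=h(Y_{\sigma}(\tau))-h(Y_{\sigma}(0))
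-\int_{0}^{\tau}h_{y}(Y_{\sigma})\tilde{v}_{\sigma}\,d\tau-\int_{0}^{\tau}h_{y}(Y_{\sigma})\,dB_{\sigma}.
\label{bracket}
\end{equation}
Over an interval of length $s$, the increments of $Y_{\sigma}$ and $\langle N_{\sigma}\rangle$ thus have all moment norms $O(s^{1/2})$. By BDG those of $N_{\sigma}$ are $O(s^{1/4})$. By Kolmogorov's criterion the family $(B_{\sigma},Y_{\sigma},N_{\sigma},\langle N_{\sigma}\rangle)$ is tight, and all its moments are bounded.

Let $(B,Y,N,S)$ be a limit point, and put $v=v_{0}-\sqrt{2}N$. Then $Y=B+\int v\,d\tau$. By uniform integrability, $B$, $N$, $B^{2}-\tau$, $BN$ and $N^{2}-S$ are martingales in the filtration of the limit. Since $\langle Y\rangle=\tau$, the zero set of $Y$ has Lebesgue measure zero. We can therefore pass to the limit in the drift term of Eq.~(\ref{bracket}), which shows that
\begin{equation}
|Y|-S-\int_{0}^{\tau}\sgn(Y)\,v\,d\tau
\end{equation}
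is a martingale. By the definition of $L$, the same expression with $L$ in place of $S$ is a martingale too. Thus $S-L$ is a continuous martingale of finite variation, and $S=L$. Every limit point therefore satisfies Eq.~(\ref{limit}). In particular, a solution of Eq.~(\ref{limit}) exists.

{\em Step 3: uniqueness.} Let $(Y,v)$ be any solution of Eq.~(\ref{limit}). The integral $\int Y dv$ vanishes, since its quadratic variation is $2\int Y^{2}dL=0$. Integration by parts gives $\int v\,dY=vY$. The Girsanov density is therefore:
\begin{equation}
\Xi(\tau)=\exp\left(v(\tau)Y(\tau)-\frac{1}{2}\int_{0}^{\tau}v^{2}d\tau\right).
\end{equation}
Let $\theta_{n}$ be the first time at which $|v|\ge n$ or $\tau=n$. Under the probability measure $\Xi(\theta_{n})^{-1}\PP$, the processes $Y$ and $v$ stopped at $\theta_{n}$ are martingales. Their quadratic variations are $\tau$ and $2L$, and their covariation is zero.

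Let $\mathbb{Q}$ be the law of the pair in which $Y$ is a standard Brownian motion and $v=v_{0}+\sqrt{2}\beta(L)$, with $\beta$ an independent Brownian motion. By Knight's theorem, the stopped pair has the same law as under $\mathbb{Q}$. Since $\theta_{n}\to\infty$ on every continuous path, we conclude that:
\begin{equation}
\EE\left[F;\,\theta<\infty\right]=\EE_{\mathbb{Q}}\left[\Xi(\theta)F;\,\theta<\infty\right]
\label{girsanov}
\end{equation}
for each stopping time $\theta$ of the pair and each functional $F\ge0$ of the path up to $\theta$. This determines the law of $(Y,v)$. Hence $(Y_{\sigma},v_{\sigma})$ converges in law to $(Y,v)$. Part (ii) of the theorem now follows from Eq.~(\ref{Dr}) and the moment bounds.

{\em Step 4: the final velocity.} We apply Eq.~(\ref{girsanov}) at $\tau_{l}=\inf\{\tau:L(\tau)>l\}$. There $Y=0$, and $v$ is constant on each excursion of $Y$, so that:
\begin{equation}
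\Xi(\tau_{l})=\exp\left(-\frac{1}{2}\int_{0}^{l}\big(v_{0}+\sqrt{2}\beta(s)\big)^{2}d\tau_{s}\right).
\end{equation}
Under $\mathbb{Q}$ the process $\tau_{s}$ is a subordinator independent of $\beta$, with $\EE_{\mathbb{Q}}e^{-\lambda\tau_{s}}=e^{-s\sqrt{2\lambda}}$. Consequently:
\begin{equation}
\EE_{\mathbb{Q}}\left[\Xi(\tau_{l})\mid\beta\right]=\exp\left(-\int_{0}^{l}\big|v_{0}+\sqrt{2}\beta(s)\big|\,ds\right).
\end{equation}
Under $\PP$ the process $v(\tau_{l})$, $l<L(\infty)$, is thus the diffusion with generator $d^{2}/dv^{2}$, killed at the rate $|v|$. By the Feynman--Kac formula, its expected occupation density is the Green function $G$ of Eq.~(\ref{law}). Its mean lifetime is $\EE L(\infty)=\int G\,dv<\infty$, and its position when it is killed has the density $|v|G(v)$.

It follows that $v(\tau)$ is a martingale bounded in mean square. Its limit $v_{\infty}$ has the law (\ref{law}), and $\EE v_{\infty}^{2}=v_{0}^{2}+2\int G\,dv$. Since $Y=B+\int v\,d\tau$, the ratio $Y(\tau)/\tau$ has the same limit, and $\EE Y(\tau)^{2}/\tau\to1$ as $\tau\to0$. For $v_{0}=0$ we have $G(v)=\Ai(|v|)/(2|\Ai'(0)|)$. With $\int_{0}^{\infty}\Ai\,dv=\frac{1}{3}$, this gives Eq.~(\ref{airy}).

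\section*{Appendix C}
\subsection*{Validity of Eq.~(\ref{final}) beyond the crossover length}
\renewcommand{\theequation}{C-\arabic{equation}}
\setcounter{equation}{0}
It remains to show that solitons which have separated do not change their velocity again before $x_{\sigma}$. For part (i) we may enlarge $x_{\sigma}$, so we assume throughout that $x_{\sigma}/x_{c}\to\infty$. The constants $C$ are independent of the parameters $\epsilon$ and $T$ below. The symbol $o(1)$ refers to $\sigma\to\infty$ at fixed $\epsilon$ and $T$.

{\em Step 1: a stopping time.} Fix $\eta>0$, and take any $\epsilon\in(0,1)$ with $\PP(|v_{\infty}|\le4\epsilon)<\eta$. For large $T$ put $x_{0}=Tx_{c}$, and let $\Omega_{0}$ be the event:
\begin{equation}
\Delta^{*}(x_{0})\le T^{2}p,\qquad |v_{\sigma}(T)|\ge4\epsilon,\qquad |Y_{\sigma}(T)-Tv_{\sigma}(T)|\le\epsilon T .
\end{equation}
By Eq.~(\ref{moments}) and Appendix B, $\liminf_{\sigma}\PP(\Omega_{0})\ge1-2\eta$ if $T$ is large enough. On $\Omega_{0}$, let $\theta$ be the first $x=\tau x_{c}\ge x_{0}$ at which one of the following happens:
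\begin{equation}
\begin{array}{ll}
\text{(a) }\ \Delta=2T^{2}p, & \text{(b) }\ |v_{\sigma}(\tau)-v_{\sigma}(T)|=\epsilon,\\[1mm]
\text{(c) }\ |B_{\sigma}(\tau)-B_{\sigma}(T)|=\epsilon\tau,\qquad & \text{(d) }\ x=x_{\sigma}.
\end{array}
\end{equation}
Outside $\Omega_{0}$ we put $\theta=x_{0}$. For large $\sigma$ we have $\theta<\theta_{0}$ on $\Omega_{0}$, so that Eq.~(\ref{pointwise}) is available. On $\Omega_{0}$ and for $x_{0}\le x\le\theta$, Eq.~(\ref{Yeq}) gives:
\begin{equation}
|Y_{\sigma}(\tau)-\tau v_{\sigma}(T)|\le\epsilon T+2\epsilon(\tau-T)+\epsilon\tau\le3\epsilon\tau,
\qquad\text{hence}\quad |Y_{\sigma}(\tau)|\ge\epsilon\tau .
\label{cone}
\end{equation}

{\em Step 2: the remaining overlap.} We use a localized version of $\psi$:
\begin{equation}
\psi_{\ell}=\frac{\ell}{2}\iint e^{-|t-s|/\ell}\rho_{1}(t)\rho_{2}(s)\,dt\,ds .
\end{equation}
It satisfies $|\psi_{\ell}'|\le C$ and $\psi_{\ell}''=\psi_{\ell}/\ell^{2}-U$, as well as:
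\begin{equation}
|\dot{\psi}_{\ell}|\le\frac{1}{2}\iint e^{-|t-s|/\ell}\big(|g_{1}(t)|\rho_{2}(s)+\rho_{1}(t)|g_{2}(s)|\big)\,dt\,ds .
\end{equation}
We insert the bounds (\ref{pointwise}). In the terms that contain both solitons we use $|t-s|\ge|r|-|t-\xi_{1}|-|s-\xi_{2}|$. In all other terms we bound the exponential by one. The result is:
\begin{equation}
\psi_{\ell}\le C\ell\left(e^{-|Y_{\sigma}|}+\Delta^{2}\right),\qquad
|\dot{\psi}_{\ell}|\le C\left(\Delta e^{-|Y_{\sigma}|}+\Delta^{2}\right).
\end{equation}
Write $\Lambda_{1}=\Lambda(\theta)-\Lambda(x_{0})$ and $A_{1}=A(\theta)-A(x_{0})$. We apply Eq.~(\ref{ito}) to $\psi_{\ell}$ on $[x_{0},\theta]$. Using $\psi_{\ell}\ge0$ and Eq.~(\ref{cone}), we find:
\begin{equation}
\sigma^{2}\,\EE\Lambda_{1}\le C\ell\left(e^{-\epsilon T}+T^{4}p^{2}\right)
+C\int_{x_{0}}^{x_{\sigma}}\left(T^{2}p\,e^{-\epsilon x/x_{c}}+T^{4}p^{2}\right)dx .
\end{equation}
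We divide by $\ell$. Since $p^{2}x_{\sigma}/\ell\le Cx_{\sigma}/\sigma^{4}\to0$, this gives:
\begin{equation}
p\,\EE\Lambda_{1}\le\lambda_{T}+o(1),\qquad \lambda_{T}=C\epsilon^{-1}T^{2}e^{-\epsilon T}.
\label{late}
\end{equation}
This is the only place where the restriction on $x_{\sigma}$ is used.

{\em Step 3: the exit probabilities.} On $[x_{0},\theta]$ the $H^{1}$ norms are bounded, so the stochastic integrals are martingales. Eqs.~(\ref{ineq}), (\ref{moments}) and (\ref{late}) give:
\begin{equation}
\EE\left[\cE(\theta)+\tfrac{1}{2}\kappa A_{1}\right]\le\EE\,\cE(x_{0})+C\kappa\,\EE\Lambda_{1}
\le Cp^{2}\left(T^{2}+\lambda_{T}+o(1)\right).
\label{lateE}
\end{equation}
By Markov's inequality, case (a) has probability at most $C(T^{2}+\lambda_{T})/T^{4}+o(1)$.

For case (b) we use Eq.~(\ref{velocity}) on $[x_{0},\theta]$, where $U\le C$. The stochastic term has second moment at most $C\kappa^{2}\sigma^{2}\EE\Lambda_{1}\le Cp^{2}(\lambda_{T}+o(1))$. The modulus of the other term has expectation at most $C\kappa(1+\sqrt{\EE\Lambda_{1}\,\EE A_{1}})$. By Eqs.~(\ref{late}) and (\ref{lateE}) this is $o(p)$. Case (b) therefore has probability at most $C\lambda_{T}/\epsilon^{2}+o(1)$.

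Case (c) requires a Brownian motion to cross one of two straight lines. Its probability is at most $2e^{-2\epsilon^{2}T}$.

{\em Step 4: conclusion.} All three bounds tend to zero when first $\sigma\to\infty$ and then $T\to\infty$. For every sufficiently large $T$ we thus have $\liminf_{\sigma}\PP(\theta=x_{\sigma})\ge1-3\eta$.

On the event $\theta=x_{\sigma}$ we have $\Delta\le2T^{2}p$ on all of $[0,x_{\sigma}]$. Since $\eta$ is arbitrary, Eq.~(\ref{decomp}) proves part (i).

On the same event, $V(x_{\sigma})/p$ and $[\xi_{1}(x_{\sigma})-\xi_{2}(x_{\sigma})]/(p\,x_{\sigma})$ are within $3\epsilon$ of $v_{\sigma}(T)$, by the definition of $\theta$ and Eq.~(\ref{cone}). By Eq.~(\ref{Dr}), $D(x_{\sigma})/(p\,x_{\sigma})$ differs from the second of these quantities by $o(1)$. Now $v_{\sigma}(T)$ converges in law to $v(T)$, and $v(T)\to v_{\infty}$ as $T\to\infty$. Since $\eta$ and $\epsilon$ can be taken arbitrarily small, part (iii) follows. This completes the proof of the theorem.

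\end{document}
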